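\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\Mat}{\operatorname{M}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Vect}{\operatorname{span}}
\newcommand{\tr}{\operatorname{tr}}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}

\title{The structured Gerstenhaber problem:\\ two bounds from one count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $b$ be a non-degenerate symmetric or alternating bilinear form with Witt index $\nu$
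on an $n$-dimensional space, over any field of characteristic not $2$.
De Seguins Pazzis proved that the largest spaces of nilpotent $b$-symmetric endomorphisms have
dimension $\nu(n-\nu)$, and the largest spaces of nilpotent $b$-alternating ones have dimension
$\nu(n-\nu-1)$. We give a short, self-contained proof of both statements at once.
It bounds the direct sum of a space of each kind by counting the pivots of an echelon basis.
The same count gives the maximal dimension for degenerate forms and for Hermitian forms.
\end{abstract}

\section{Introduction}

\subsection{The problem}

Let $V$ be a vector space of finite dimension $n$ over a field $\F$, and let $b$ be a symmetric or
alternating bilinear form on $V$. Unless stated otherwise, $b$ is non-degenerate and the
characteristic of $\F$ is not $2$. A subspace $X$ of $V$ is \textbf{totally singular} if
$X \subset X^\bot$. The \textbf{Witt index} $\nu$ is the largest dimension of such a subspace.

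To $u \in \End(V)$ we attach the bilinear form $b_u : (x,y) \mapsto b(x,u(y))$.
We write $\calS_b$ for the space of those $u$ for which $b_u$ is symmetric, and $\calA_b$ for the
space of those for which it is alternating. Their elements are called \textbf{$b$-symmetric} and
\textbf{$b$-alternating}, respectively. Since $u \mapsto b_u$ is an isomorphism onto the space of
all bilinear forms on $V$, we have $\End(V)=\calS_b \oplus \calA_b$.

A linear space of endomorphisms is \textbf{nilpotent} if each of its elements is nilpotent.
By a theorem of Gerstenhaber \cite{Gerstenhaber}, extended to small fields by Serezhkin
\cite{Serezhkin}, a nilpotent subspace of $\End(V)$ has dimension at most $\binom{n}{2}$.
We are concerned with the corresponding bounds for subspaces of $\calS_b$ and of $\calA_b$.

\subsection{Examples}\label{examples}

The following notation is kept throughout. Choose a totally singular subspace $F$ of dimension $\nu$
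and a complete flag of $F$, and append the orthogonal complements of its members. This gives a chain
$$\calF : \quad \{0\}=F_{-\nu-1} \subset \cdots \subset F_{-1}=F \subset F^\bot=F_0
\subset \cdots \subset F_\nu=V$$
in which $F_k^\bot=F_{-k-1}$ for all $k$. The quotient $F_k/F_{k-1}$ has dimension $1$ if $k \neq 0$,
and dimension $n-2\nu$ (possibly zero) if $k=0$.
Take any basis $(e_1,\dots,e_n)$ of $V$ adapted to $\calF$. Thus there are integers
$h_1 \leq \cdots \leq h_n$ between $-\nu$ and $\nu$ such that
$$F_k=\Vect\{e_i : h_i \leq k\} \quad \text{for all $k$.}$$

\begin{prop}\label{lower}
The space $\calS_b$ has a nilpotent subspace of dimension $\nu(n-\nu)$, and $\calA_b$ has one of
dimension $\nu(n-\nu-1)$.
\end{prop}

\begin{proof}
Consider the endomorphisms $u$ such that $b_u(e_i,e_j)=0$ whenever $h_i+h_j \leq 0$.
They are nilpotent, because $u(e_j) \in F_{-h_j}^\bot=F_{h_j-1}$ for all $j$.
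Those in $\calS_b$ form a space with one free parameter for each pair $i \leq j$ such that
$h_i+h_j>0$. Such a pair has $h_j=k$ for some $k \geq 1$, and $-k<h_i \leq k$. So there are
$$\sum_{k=1}^\nu (n-2\nu+2k-1)=\nu(n-\nu)$$
parameters. In $\calA_b$ we lose exactly the $\nu$ pairs with $i=j$.
\end{proof}

\subsection{Main result}

We shall prove that these examples are optimal. This is the main theorem of
de Seguins Pazzis \cite[Theorem 1.7]{dSP1}.

\begin{theo}\label{main}
Let $b$ be a non-degenerate symmetric or alternating bilinear form with Witt index $\nu$ on an
$n$-dimensional vector space, over a field of characteristic not $2$.
Let $s$ and $a$ be the maximal dimensions of nilpotent subspaces of $\calS_b$ and of $\calA_b$,
respectively. Then
$$s=\nu(n-\nu) \qquad \text{and} \qquad a=\nu(n-\nu-1).$$
\end{theo}

The case of a complex symmetric form is due to Meshulam and Radwan \cite{MR}; see also
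Kokol Bukov\v{s}ek and Omladi\v{c} \cite{BO}. Over algebraically closed fields, the two cases that
correspond to Lie algebras are covered by Draisma, Kraft and Kuttler \cite{DKK}.
The classification of the spaces of maximal dimension \cite{dSP1,dSP2} and the problem for bilinear
forms in characteristic $2$ \cite{dSP3} are the subject of separate theorems, which we do not revisit.

The only proofs of Theorem \ref{main} in full generality that we know of are the three in
\cite{dSP1}. Each runs once for $\calS_b$ and once for $\calA_b$, and must work out the trace form
on explicitly described elements of that space. The first is an induction based on a description of
certain operators of rank at most $2$. The other two take a Witt decomposition of $V$, write the
operators as structured $3 \times 3$ block matrices, and extract from the trace an auxiliary bilinear
form that has to be shown non-degenerate. The second also invokes Gerstenhaber's theorem.
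None of these steps is needed below.

\subsection{Strategy, and structure of the article}

Our starting point is that the dimensions of the two examples add up to
\begin{equation}\label{sum}
d:=\nu(2n-2\nu-1)=\binom{n}{2}-\binom{n-2\nu}{2},
\end{equation}
which is the number of pairs $(i,j)$ with $h_i>h_j$. It is therefore enough to prove $s+a \leq d$.
To do so, we add a nilpotent subspace of $\calS_b$ to a nilpotent subspace of $\calA_b$.
The sum need not be nilpotent. It does retain two properties of a nilpotent space, and these bound its
dimension by an argument on ordinary matrices in which $b$ plays no part.

This passage to the sum appears to be new. The other ingredients have known origins.
Bounding a nilpotent space by means of the identity $\tr(uv)=0$ and of the triangular matrices is the
idea of Mathes, Omladi\v{c} and Radjavi \cite{MOR}. It also underlies the third proof in \cite{dSP1},
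which is the closest to ours, and Lemma \ref{pivot} is a block version of their bound.
We prove that lemma with leading positions, a device used for matrix spaces by Meshulam
\cite{Meshulam} and for nilpotent ones by Brualdi and Chavey \cite{BC}; compare also the degeneration
to a sum of root spaces in \cite{DKK}. The spaces in Proposition \ref{lower} are those of
\cite{dSP1}, and Lemma \ref{flag} rests on the same observation as Lemma 1.5 there.
We use no result from these papers.

Section \ref{prelim} contains two short lemmas, and Theorem \ref{main} is proved in Section
\ref{proofsection}. Sections \ref{general} and \ref{hermitian} are by-products.

\section{Preliminary results}\label{prelim}

\subsection{Counting pivots}

In the first lemma, the field and the integers $h_1 \leq \cdots \leq h_n$ are arbitrary.
Call a position $(i,j)$ of an $n \times n$ matrix \textbf{lower} if $h_i>h_j$, and \textbf{central}
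if $h_i=h_j$. We write $p^T$ for the transpose of a position $p$.

\begin{lemma}\label{pivot}
Let $\calW$ be a linear subspace of $\Mat_n(\F)$ such that:
\begin{enumerate}[(i)]
\item $\tr(AB)=0$ for all $A,B$ in $\calW$;
\item a matrix of $\calW$ that vanishes at all lower positions also vanishes at all central positions.
\end{enumerate}
Then $\dim \calW$ is at most the number of lower positions.
\end{lemma}

\begin{proof}
Let $p_1,\dots,p_m$ be the lower positions. Read the entries of a matrix in the order
$$p_1,\dots,p_m, \quad \text{the central positions}, \quad p_m^T,\dots,p_1^T,$$
and call the position of its first non-zero entry its \emph{pivot}.
By Gaussian elimination, $\calW$ has a basis with distinct pivots. By (ii), none of them is central.
So if $\dim \calW>m$, two basis matrices $A$ and $B$ have pivots $p_k$ and $p_k^T$ for the same $k$.
Then $B$ vanishes outside $p_k^T,\dots,p_1^T$, while $A$ vanishes at $p_1,\dots,p_{k-1}$. Hence
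$$\tr(AB)=\sum_{p} A_p\,B_{p^T}=A_{p_k}B_{p_k^T} \neq 0,$$
contradicting (i).
\end{proof}

\subsection{Adjoints and the chain $\calF$}

The adjoint $u^\star$ of $u \in \End(V)$ is defined by $b(u(x),y)=b(x,u^\star(y))$.
We recall its standard properties: $(uv)^\star=v^\star u^\star$ and $\tr(u^\star)=\tr(u)$, and if $u$
stabilizes a subspace $X$ then $u^\star$ stabilizes $X^\bot$. By the definition of $\calS_b$ and
$\calA_b$, we have $u^\star=u$ on one of these spaces and $u^\star=-u$ on the other.

The next lemma is the only place where the maximality of $F$ is used.

\begin{lemma}\label{flag}
Let $u$ be nilpotent, with $u^\star=\pm u$. If $u$ stabilizes every $F_k$, then
$u(F_k) \subset F_{k-1}$ for all $k \geq -\nu$.
\end{lemma}

\begin{proof}
For $k \neq 0$, the quotient $F_k/F_{k-1}$ is a line, on which a nilpotent map is zero.
For $k=0$, let $\overline{u}$ be the endomorphism of $F^\bot/F$ induced by $u$.
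If $x \in F^\bot$ and $u^2(x) \in F$, then
$$b(u(x),u(x))=\pm\, b(x,u^2(x))=0.$$
As $u(x) \in F^\bot$, the space $F+\F u(x)$ is totally singular, so $u(x) \in F$ by maximality.
Thus $\Ker \overline{u}^2=\Ker \overline{u}$. Since $\overline{u}$ is nilpotent, it is zero.
\end{proof}

\section{The maximal dimension}

\subsection{Proof of Theorem \ref{main}}\label{proofsection}

Take nilpotent subspaces $\calU \subset \calS_b$ and $\calV \subset \calA_b$ of dimensions $s$ and
$a$. We check that $\calW:=\calU \oplus \calV$, written in the basis $(e_1,\dots,e_n)$, satisfies the
hypotheses of Lemma \ref{pivot}.

\medskip
(i) If $u$ and $v$ lie in the same summand, then $u$, $v$ and $u+v$ are nilpotent, so
$$2\tr(uv)=\tr\bigl((u+v)^2\bigr)-\tr(u^2)-\tr(v^2)=0.$$
If they lie in different summands, then $(uv)^\star=-vu$, and taking traces gives $2\tr(uv)=0$ again.
Condition (i) follows by bilinearity.

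\medskip
(ii) Suppose that $w=u+v$, with $u \in \calU$ and $v \in \calV$, vanishes at all lower positions.
This means that $w$ stabilizes every $F_k$. Since $\calF$ is closed under taking orthogonal
complements, so does $w^\star=\pm(u-v)$, and hence so do $u$ and $v$. By Lemma \ref{flag}, both $u$
and $v$ map each $F_k$ into $F_{k-1}$. Thus $w$ vanishes at all central positions.

\medskip
Lemma \ref{pivot} and \eqref{sum} now give
$$s+a \leq d=\nu(n-\nu)+\nu(n-\nu-1).$$
By Proposition \ref{lower}, $s \geq \nu(n-\nu)$ and $a \geq \nu(n-\nu-1)$.
Both must therefore be equalities. \qed

\subsection{The general case}\label{general}

The reduction described in \cite[Section 1.1]{dSP1} removes the non-degeneracy assumption.
We include it, since Lemma \ref{pivot} supplies the one further bound that it needs.

\begin{cor}[{\cite[Theorem 1.10]{dSP1}}]
Let $b$ be a symmetric or alternating form on $V$, in characteristic not $2$, with Witt index $\nu$
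and with radical $R:=V^\bot$ of dimension $m$. The maximal dimensions of nilpotent subspaces of
$\calS_b$ and of $\calA_b$ are, respectively,
$$\tbinom{m}{2}+m(n-m)+(\nu-m)(n-\nu) \quad \text{and} \quad
\tbinom{m}{2}+m(n-m)+(\nu-m)(n-\nu-1).$$
\end{cor}

\begin{proof}
The form $\overline{b}$ induced on $V/R$ is non-degenerate, with Witt index $\nu-m$.
Each $u \in \calS_b \cup \calA_b$ stabilizes $R$, as $b(y,u(x))=\pm b(x,u(y))=0$ for $x \in R$ and
$y \in V$. So in a basis extending one of $R$, the elements of $\calS_b$ (respectively, $\calA_b$) are
the matrices $\left[\begin{smallmatrix} A & B \\ 0 & C \end{smallmatrix}\right]$ with $A$ and $B$
arbitrary and $C$ in $\calS_{\overline{b}}$ (respectively, $\calA_{\overline{b}}$).
Such a matrix is nilpotent exactly when $A$ and $C$ are, so the maximal dimension is the sum of the
maxima for the three blocks. For $B$ this is $m(n-m)$, and for $C$ it is given by Theorem \ref{main}.
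For $A$ it is $\binom{m}{2}$: a nilpotent subspace of $\Mat_m(\F)$ satisfies the hypotheses of Lemma
\ref{pivot} with $h_i=i$, and the strictly upper-triangular matrices attain the bound.
\end{proof}

\section{The Hermitian version}\label{hermitian}

Now let $\F$ be a field of any characteristic, with a non-identity involution
$\lambda \mapsto \lambda^\star$ whose fixed field is $\K$. Let $b$ be a non-degenerate Hermitian form
on $V$ with Witt index $\nu$, and set $\calH_b:=\{u \in \End(V) : u^\star=u\}$.
The following bound, from \cite[Section 7]{dSP1}, is the sum of the two bounds in Theorem \ref{main}.
Our argument explains this: it comes from the same count.

\begin{theo}
The maximal dimension of a nilpotent $\K$-linear subspace of $\calH_b$ is $d=\nu(2n-2\nu-1)$.
\end{theo}

\begin{proof}
The construction of $\calF$ and the proof of Lemma \ref{flag} apply unchanged.
The construction in Proposition \ref{lower}, with $b_u$ Hermitian, has $\nu$ free parameters in $\K$
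and $\nu(n-\nu-1)$ in $\F$. It gives a nilpotent space of dimension $d$ over $\K$.

Conversely, let $\calV$ be a nilpotent $\K$-linear subspace of $\calH_b$. Choose
$\omega \in \F \smallsetminus \K$, and let $\calW:=\calV+\omega\calV$ be the $\F$-span of $\calV$.
If $w=u+\omega v$ with $u,v$ in $\calV$, then $w^\star=u+\omega^\star v$, so $u$ and $v$ are linear
combinations of $w$ and $w^\star$. Hence the sum is direct, $\dim_\F \calW=\dim_\K \calV$, and
condition (ii) of Lemma \ref{pivot} follows as in Section \ref{proofsection}.
For condition (i), let $c_2(u)$ be the sum of the principal $2 \times 2$ minors of $u$.
It is a coefficient of the characteristic polynomial, so it vanishes on $\calV$. Therefore
$$\tr(uv)=\tr(u)\tr(v)+c_2(u)+c_2(v)-c_2(u+v)=0$$
for all $u,v$ in $\calV$, and (i) follows by bilinearity. Lemma \ref{pivot} gives
$\dim_\K \calV \leq d$.
\end{proof}

\begin{thebibliography}{99}

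\bibitem{BC} R.A. Brualdi, K.L. Chavey, Linear spaces of Toeplitz and nilpotent matrices.
J. Combin. Theory Ser. A \textbf{63} (1993) 65--78.

\bibitem{DKK} J. Draisma, H. Kraft, J. Kuttler, Nilpotent subspaces of maximal dimension in
semisimple Lie algebras. Compos. Math. \textbf{142} (2006) 464--476.

\bibitem{Gerstenhaber} M. Gerstenhaber, On nilalgebras and linear varieties of nilpotent matrices (I).
Amer. J. Math. \textbf{80} (1958) 614--622.

\bibitem{BO} D. Kokol Bukov\v{s}ek, M. Omladi\v{c}, Linear spaces of symmetric nilpotent matrices.
Linear Algebra Appl. \textbf{530} (2017) 384--404.

\bibitem{MOR} B. Mathes, M. Omladi\v{c}, H. Radjavi, Linear spaces of nilpotent matrices.
Linear Algebra Appl. \textbf{149} (1991) 215--225.

\bibitem{Meshulam} R. Meshulam, On the maximal rank in a subspace of matrices.
Quart. J. Math. Oxford (2) \textbf{36} (1985) 225--229.

\bibitem{MR} R. Meshulam, N. Radwan, On linear subspaces of nilpotent elements in a Lie algebra.
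Linear Algebra Appl. \textbf{279} (1998) 195--199.

\bibitem{dSP1} C. de Seguins Pazzis, The structured Gerstenhaber problem (I). arXiv:1804.07938.

\bibitem{dSP2} C. de Seguins Pazzis, The structured Gerstenhaber problem (II). arXiv:1806.11355.

\bibitem{dSP3} C. de Seguins Pazzis, The structured Gerstenhaber problem (III). arXiv:1908.03934.

\bibitem{Serezhkin} V.N. Serezhkin, On linear transformations preserving nilpotency (in Russian).
Izv. Akad. Nauk BSSR Ser. Fiz.-Mat. Nauk (1985) 46--50.

\end{thebibliography}

\end{document}
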